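\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\title{Bermond's Cartesian Product Conjecture for Large Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\emph{\textbf{Abstract}.}
Decomposing a regular graph into Hamilton cycles is one of the oldest
problems in graph theory. Bermond conjectured in 1978 that the Cartesian
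product of two graphs has a Hamilton decomposition whenever both factors
have one. Stong proved this in 1991, except when one factor has degree
at most four and the other is dense. In this paper, we prove the
conjecture whenever the factor of larger degree has sufficiently many
vertices. In particular, it holds whenever the product has sufficiently
large degree. In the range left open by Stong, we show that the sparse
factor need only be connected and regular of even degree. Our main tool
decomposes a dense expander into Hamilton cycles, each containing its
own prescribed linear forest. We derive it from the prescribed-palette
theorem that Chen, Folz, and Shan used to prove the Overfull Conjecture.
The same tool gives Alspach's Conjecture for large abelian Cayley graphs
of linear degree.

\tableofcontents

\section{Introduction}\label{sec:intro}
All graphs are finite and simple, and $[k]=\{1,\ldots,k\}$.
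A \emph{Hamilton decomposition} of a graph is a partition of its edge
set into Hamilton cycles. A graph of positive degree that has one is
\emph{Hamilton decomposable}. The \emph{Cartesian product} $G\cart H$
has vertex set $V(G)\times V(H)$. Two of its vertices are adjacent if
they agree in one coordinate and are adjacent in the other.

In 1978, Bermond~\cite{Bermond} conjectured that $G\cart H$ is Hamilton
decomposable whenever $G$ and $H$ are. Kotzig~\cite{Kotzig} had proved
this for two cycles, and Foregger~\cite{Foregger} decomposed the product
of three cycles. Aubert and Schneider~\cite{AS} treated the product of
a cycle with a union of two Hamilton cycles. The strongest result known
to us is the following.

\begin{theorem}[Stong \cite{Stong}]\label{thm:stong}
Suppose that $G$ and $H$ decompose into $t$ and $s$ Hamilton cycles,
respectively, where $1\le t\le s$. Then $G\cart H$ is Hamilton
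decomposable if $s\le3t$, if $t\ge3$, if $|V(G)|$ is even, or if
$|V(H)|\ge6\lceil s/t\rceil-3$.
\end{theorem}

In every case that remains, $G$ has degree at most four and $H$ has
degree greater than $|V(H)|/3$. We settle these cases for all but
finitely many graphs $H$.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. If $G$ and $H$
are Hamilton decomposable, $\Delta(G)\le\Delta(H)$, and
$|V(H)|\ge n_0$, then $G\cart H$ is Hamilton decomposable.
\end{theorem}

We do not compute $n_0$. Our argument does not decide the cases left
open by Theorem~\ref{thm:stong} in which $|V(H)|<n_0$.

Theorem~\ref{thm:main} follows from the next result, in which $G$ is
not even assumed to have a Hamilton cycle.

\begin{theorem}\label{thm:dense}
For every positive integer $t$ there is an integer $n_1$ with the
following property. Let $G$ be a connected $2t$-regular graph, and let
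$H$ be a Hamilton decomposable graph of order $n\ge n_1$ and degree at
least $n/3$. Then $G\cart H$ is Hamilton decomposable.
\end{theorem}

Section~\ref{sec:sharp} shows that $H$ cannot be an arbitrary connected
regular graph here, and that $n_1$ must depend on $t$. We record two
consequences.

\begin{corollary}
If $G_1,\ldots,G_r$ are Hamilton decomposable and one of them has degree
at least $n_0$, then $G_1\cart\cdots\cart G_r$ is Hamilton decomposable.
\end{corollary}
\begin{proof}
Start with that factor and multiply by the others one at a time. At each
step the factor of larger degree has more than $n_0$ vertices, so
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
Fix $t\ge1$. If $n$ is sufficiently large, $H$ is a regular graph of
order $n$ and even degree at least $n/2$, and $G$ is connected and
$2t$-regular, then $G\cart H$ is Hamilton decomposable.
\end{corollary}
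\begin{proof}
Csaba, K\"uhn, Lo, Osthus, and Treglown~\cite{CKLOT} proved that every
such $H$ is Hamilton decomposable. Apply Theorem~\ref{thm:dense}.
\end{proof}

A related conjecture of Alspach~\cite{Alspach} asserts that every
connected Cayley graph of even degree on a finite abelian group is
Hamilton decomposable. Known cases include degree four~\cite{BFM},
minimal generating sets in groups of odd order~\cite{Liu}, and Paley
graphs~\cite{ABD}. Our method proves it for large dense graphs.

\begin{theorem}\label{thm:cayley}
For every $\varepsilon>0$ and all sufficiently large $n$, every
connected Cayley graph of even degree at least $\varepsilon n$ on an
abelian group of order $n$ is Hamilton decomposable.
\end{theorem}

Our strategy comes from the proof of the Overfull Conjecture by Chen,
Folz, and Shan~\cite{CFS}. They split a dense graph into well-connected
components, color the edges outside these components, and finish each
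component with a prescribed-palette theorem. We use their partition
lemma and their palette theorem as stated below. The partition lemma is
a relative of the robust component theorem of K\"uhn, Lo, Osthus, and
Staden~\cite{KLOS}, and the palette theorem builds on earlier work of
Folz cited in~\cite{CFS}.

The palette theorem gives no control over the cycles formed by the
colors. Our main technical result, Theorem~\ref{thm:forests}, supplies
this control. When nothing is prescribed, it is a version of the
decomposition theorems of K\"uhn and Osthus~\cite{KO,KO2} and
Granet~\cite{Granet} for regular robust expanders. Several ingredients
have earlier sources. Fictive edges and switches that merge cycles
appear in~\cite{KO,CKLOT}. Joining long paths through a reserved graph
is used in~\cite{FKS}. Confining a remainder to a small vertex set is
the cover-down step of iterative absorption~\cite{GKLO}. Switching along
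the squares of a product is the standard device in the work on products
and Cayley graphs cited above.

Section~\ref{sec:main} deduces Theorems~\ref{thm:main},
\ref{thm:dense}, and~\ref{thm:cayley} from Theorem~\ref{thm:forests}.
Section~\ref{sec:prelim} collects auxiliary results, and
Section~\ref{sec:forests} proves Theorem~\ref{thm:forests}.
Section~\ref{sec:sharp} gives the sharpness examples.

\section{Proof of the main theorems}\label{sec:main}
We regard the Hamilton cycles to be found as colors. We first color the
edges outside a family of dense components, so that each color is a
linear forest that links the components together. We then complete all
colors inside one component at a time. In a product, the given
decomposition of $H$ is used mainly to color the edges outside the
components.

A \emph{linear forest} is a vertex-disjoint union of paths. A graph
\emph{touches} its vertices of positive degree. To \emph{suppress} a
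vertex of degree two is to replace it and its two edges by a single
edge. We write $x\ll y$ if $x$ is positive and sufficiently small in
terms of $y$; hierarchies are chosen from right to left. We often use
the following consequence of Hall's Theorem: a bipartite graph with two
sides of size $r$ and minimum degree at least $r/2$ has a perfect
matching.

\subsection{Components and boundary forests}
A \emph{component} is a graph $K$ with a specified type. An
\emph{ordinary} component has $A=B=V(K)$. A \emph{bipartite} component
has a specified bipartition into nonempty sides $A,B$. Throughout,
$0<b\le1$ and $L\ge3$ is odd. A component of order $m$ is
\emph{$(b,L)$-linked} if, for all $u\in A$ and $v\in B$, it has at least
$bm^{L-1}$ walks of length $L$ from $u$ to $v$.

The following is the partition lemma of~\cite{CFS}, specialized to
regular graphs.

\begin{lemma}[{\cite[Lemma~2.1]{CFS}}]\label{lem:partition}
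Given a function $\varepsilon(b,L)\in(0,1)$, there is a finite list of
pairs $(b,L)$ such that the following holds for large $n$. Let $H$ be
$d$-regular of order $n\le5d+8$. For some listed pair and
$h=\varepsilon(b,L)n$, the graph $H$ contains vertex-disjoint
$(b,L)$-linked components that have minimum degree at least $d-h$ and
cover all but at most $h$ vertices.
\end{lemma}

Let $F$ have maximum degree at most two. We call $F$ \emph{balanced on
$K$} if $\sum_{v\in V(K)}(2-d_F(v))$ is even in the ordinary case, and if
\[
 \sum_{v\in A}(2-d_F(v))=\sum_{v\in B}(2-d_F(v))
\]
in the bipartite case. Adding or deleting an edge of $K$ preserves
balance. So does suppressing a vertex of degree two.

In the next theorem the edges of the forests are \emph{fictive}. They
are arbitrary pairs of vertices, regarded as distinct from the edges of
$K$, and different forests may contain the same pair.

\begin{theorem}\label{thm:forests}
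For all $b$ and $L$ there are $\eta=\eta(b,L)>0$ and $m_0$ with the
following property. Let $K$ be a $(b,L)$-linked component of order
$m\ge m_0$, and let $F_1,\ldots,F_k$ be linear forests on $V(K)$.
Suppose that the following conditions hold.
\begin{enumerate}
\item $d_K(v)+\sum_c d_{F_c}(v)=2k$ for every vertex $v$.
\item Every $F_c$ is balanced on $K$.
\item Every forest touches at most $\eta m$ vertices, and every vertex
is touched by at most $\eta m$ forests.
\end{enumerate}
Then $E(K)$ has a partition $E_1,\ldots,E_k$ such that each
$F_c\cup E_c$ is a Hamilton cycle on $V(K)$.
\end{theorem}

Suppose that a graph $X$ contains vertex-disjoint components
$K_1,\ldots,K_r$. Vertices in none of them are \emph{exceptional}, and
edges in none of them form the \emph{boundary}. Let $F$ be a linear
forest in which every exceptional vertex has degree two. Its
\emph{quotient} is the multigraph on $\{K_1,\ldots,K_r\}$ with one edge
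for each nontrivial path of $F$, joining the components that contain
the ends of the path. Loops are allowed.

\begin{proposition}\label{prop:glue}
Let $\eta,m_0$ be as in Theorem~\ref{thm:forests}. Let $X$ be a
$2k$-regular graph containing vertex-disjoint $(b,L)$-linked components
$K_1,\ldots,K_r$ of orders $m_i\ge m_0$. Suppose that each vertex of
$K_i$ meets at most $\eta m_i$ boundary edges. Suppose also that the
boundary decomposes into linear forests $F_1,\ldots,F_k$, each with the
following properties.
\begin{enumerate}
\item It has degree two at every exceptional vertex and touches at most
$\eta m_i$ vertices of each $K_i$.
\item It is balanced on every $K_i$.
\item Its quotient is connected.
\end{enumerate}
Then $X$ is Hamilton decomposable.
\end{proposition}
\begin{proof}
We distribute the edges of $K_1,\ldots,K_r$ among the forests, in this
order. When we reach $K_i$, each $F_c$ will have degree two outside
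$K_i,\ldots,K_r$, its original degrees inside them, and a connected
quotient on them. By balance, all degrees in this quotient are even.

Fix $c$ and an Euler tour of the quotient. Each time the tour passes
through some $K_j$ with $j>i$, join the two corresponding path ends by a
temporary edge. Since the tour visits $K_i$, the result is a linear
forest whose nontrivial paths end in $K_i$. Delete its isolated vertices
outside $K_i$, and suppress its other vertices outside $K_i$. We obtain
a linear forest on $V(K_i)$ with the same degrees there as $F_c$.

Apply Theorem~\ref{thm:forests} to these $k$ forests, and add $E_c$ to
$F_c$. Together with its temporary edges, $F_c$ is now a single cycle.
If $i=r$, there are no temporary edges, and this is a Hamilton cycle of
$X$. If $i<r$, deleting the temporary edges leaves a linear forest.
Traversing the cycle then gives an Euler tour of its quotient that
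visits each of $K_{i+1},\ldots,K_r$, so we may continue.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dense}}
\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $C_1,\ldots,C_s$ be a Hamilton decomposition of $H$, so that
$s\ge n/6$. Put $X=G\cart H$ and $k=s+t$. For $x\in V(G)$, \emph{layer
$x$} is the copy of $H$ on $\{x\}\times V(H)$. For $xy\in E(G)$ and
$v\in V(H)$, the \emph{vertical edge} $(xy,v)$ joins $(x,v)$ to $(y,v)$.
By Vizing's Theorem, fix a proper edge-coloring
$\varphi:E(G)\to[2t+1]$.

Suppose first that $n\le3s$. Any two vertices of $H$ have at least $n/3$
common neighbors, so the layers are $(2/9,3)$-linked ordinary
components. Identify $V(H)$ with $\mathbb Z_n$ and partition it into
intervals $I_1,\ldots,I_k$ of sizes between one and three. Set
\[
 F_c=\{(xy,v):xy\in E(G),\ v\in I_c+3\varphi(xy)\}.
\]
These sets partition the vertical edges. For large $n$, each is a
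matching that touches $2t|I_c|$ vertices in every layer. Its quotient is
$G$ with every edge repeated $|I_c|$ times. Thus
Proposition~\ref{prop:glue} applies. From now on, assume that $n>3s$.

\step{Step 1. Finding the components.}
For each pair $(b,L)$ choose $\gamma\ll b,1/L,1/t,\eta(b/2,L)$, and apply
Lemma~\ref{lem:partition} to $H$ with $\varepsilon(b,L)=\gamma^2$. We
obtain components $K_1,\ldots,K_q$ on vertex sets $V_1,\ldots,V_q$, and
an exceptional set $U$ with $|U|\le h=\gamma^2n$. Each component has
more than $n/4$ vertices, so $q\le3$. Counting edges shows that the
sides of a bipartite component differ in size by at most $3h$. Implicit
constants in this proof depend only on $t$.

The boundary of $H$ has at most $hn+|U|n\le2\gamma^2n^2$ edges. Call
$c\in[s]$ \emph{large} if $C_c$ contains more than $\gamma n$ of them,
and \emph{small} otherwise. There are at most $2\gamma n$ large colors.
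Give each $u\in U$ a \emph{home} $V_i$ in which it has at least $n/10$
neighbors. The home of a vertex of $V_i$ is $V_i$.

By Petersen's Theorem, $G$ decomposes into $2$-factors
$D_1,\ldots,D_t$. We start from the following $2$-factorization of $X$.
The \emph{horizontal color} $c\in[s]$ consists of the copies of $C_c$ in
all layers. The \emph{vertical color} $D_j$ consists of all edges
$(xy,v)$ with $xy\in D_j$.

A \emph{switch at $(xy,uv)$} exchanges the color of the two copies of
$uv$ in layers $x,y$ with the color of the two edges $(xy,u)$ and
$(xy,v)$. All our switches use disjoint sets of edges, so each color
remains a $2$-factor. If the two edges that a color loses lie on
different cycles of that color, the switch merges those cycles.

\step{Step 2. Switching along small forests.}
We build forests $T_1,\ldots,T_t$ in $H$ whose edges all have distinct
small colors. For each $j$, first choose $q-1$ edges, called
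\emph{links}, such that the pairs of homes of their ends form a tree on
$V_1,\ldots,V_q$. This is possible because every $C_c$ crosses every cut
of $H$. Let $U_j$ consist of $U$ and the ends of these links.

Next, for each $j$ and each $u\in U_j$, choose an edge $uv_{j,u}$ with
$v_{j,u}$ in the home of $u$. We require the vertices $v_{j,u}$ to be
distinct and to lie outside $U_1\cup\cdots\cup U_t$. The restrictions on
vertices and colors exclude only $O(\gamma n)$ neighbors of $u$, so a
greedy choice works. Let $T_j$ consist of the links and these pendant
edges. It is a forest with $O(h)$ edges and maximum degree at most three.

For every cycle $Q$ of $D_j$, assign edges of $Q$ to the edges of $T_j$
so that adjacent edges of $T_j$ receive different ones. This is possible
because $Q$ has at least three edges. Switch at $(xy,uv)$ whenever $xy$
is assigned to $uv$. For each nontrivial tree $T$ of $T_j$, the cycles
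$Q\times\{u\}$ with $u\in V(T)$ merge into one cycle $Z(Q,T)$ of color
$D_j$. A small color takes part in at most one switch in each layer.
Each of its cycles is therefore a copy of $C_c$ or the result of merging
two such copies.

\step{Step 3. Completing the large colors.}
For each large $c$, choose edges $e_{c,1},\ldots,e_{c,2t+1}$ of $C_c$.
We require all these edges to be pairwise disjoint and to avoid the
vertices touched by the $T_j$. Again only $O(\gamma n)$ choices are
excluded. Let $S$ be the set of vertices touched by these edges or by
the $T_j$. Then $U\subseteq S$ and $|S|=O(\gamma n)$.

For each edge $xy$ of a fixed spanning tree of $G$, switch at
$(xy,e_{c,\varphi(xy)})$. This merges the copies of $C_c$ into a
Hamilton cycle of $X$. Delete these Hamilton cycles, obtaining a
$2k'$-regular graph $X'$ with $n/8\le k'\le n/3+t$.

Let $K_{x,i}$ be what remains of the copy of $K_i$ in layer $x$. Each
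vertex has lost at most $4\gamma n$ edges, so $K_{x,i}$ is
$(b/2,L)$-linked by Lemma~\ref{lem:stable}(2) below. We use the
$K_{x,i}$ as the components of $X'$. Each of their vertices meets at
most $h+2t$ boundary edges. Restrict each of the $k'$ remaining colors
to the boundary. Since the colors were $2$-factors, the restrictions
are balanced on every component and have degree two at every exceptional
vertex.

\step{Step 4. Redistributing the vertical edges.}
Choose disjoint sets $Y_1,\ldots,Y_{2t+1}\subseteq V(H)\setminus S$, each
of size $O(\gamma n)$ and with at least $|S|+3h+2$ vertices in each side
of each $K_i$. Fix $xy\in D_j$ and $i\in[q]$. Let $P$ be the set of
$v\in V_i\setminus U_j$ for which $(xy,v)$ still has color $D_j$. Note
that $P\supseteq V_i\setminus S$.

Choose a nonempty subset of $P\cap Y_{\varphi(xy)}$ such that the rest
of $P$ can be split into pairs, with one vertex from each side in the
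bipartite case. The vertical edges at the chosen subset are \emph{kept}
in color $D_j$. For each pair $\{u,v\}$, uncolor $(xy,u)$ and $(xy,v)$,
and call these two edges a \emph{digon}. Removing a digon from a color
or adding one to it preserves balance.

After doing this for all $xy$ and $i$, every color touches $O(\gamma n)$
vertices in each layer. Each edge $xy$ carries between $n/2-O(\gamma n)$
and $n/2$ digons, and hence between $k'$ and $4k'$.

Treat the edges $xy$ of $G$ one at a time. Give each of the $k'$ colors
between one and four slots, so that there are as many slots as digons
over $xy$. Allow a digon in a slot if the color of the slot touches none
of its four vertices. Each digon excludes $O(h)$ slots, and each slot
excludes $O(\gamma n)$ digons. Hall's Theorem therefore assigns the
digons to the slots. Every edge added to a color in this way is an
isolated edge of that color.

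\step{Step 5. Checking the boundary forests.}
Conditions~(1) and~(2) of Proposition~\ref{prop:glue} now hold. It
remains to show that each color is acyclic and has a connected quotient.
Every color has a digon over every edge of $G$. For connectivity, it is
therefore enough to connect the components within each layer.

Consider a small color $c$. Since $C_c$ has at most $\gamma n$ boundary
edges, each cycle of color $c$ after Step~2 contains an edge of every
$K_{x,i}$ in the layers that it meets. Deleting the edges that lie in
components thus leaves a linear forest. Traversing the cycle shows that
its quotient connects all components in those layers.

Now consider a vertical color $D_j$. Its kept edges are isolated,
because the sets $Y_a$ are disjoint and avoid $S$. The boundary edges
that it received in Step~3 are also isolated, since their ends have lost
all vertical edges of this color. Apart from digons, its other edges are
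what remains of the cycles $Z(Q,T)$. Such a cycle has lost its edges
inside components and its vertical edges at each leaf $v_{j,u}$ of $T$.
There are at least two of the latter at each leaf, so the color is
acyclic.

For a fixed $Q$ and $i$, the kept edges connect the components
$K_{x,i}$ with $x\in V(Q)$. Each maximal segment deleted from $Z(Q,T)$
lies in the copies of a single $V_i$. Moreover, for each
$u\in V(T)\cap U_j$, some deleted segment lies in the copies of the home
of $u$. Traversing $Z(Q,T)$ therefore connects the copies of all these
homes in the quotient. The two ends of a link lie in the same tree $T$,
so all components over $Q$ are connected.

Proposition~\ref{prop:glue} gives a Hamilton decomposition of $X'$.
Together with the cycles from Step~3, it decomposes $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_0$ be the larger of the values of $n_1$ for $t=1$ and $t=2$. Let
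$G$ and $H$ have degrees $2t\le2s$. By Theorem~\ref{thm:stong}, we may
assume that $t\le2$ and $|V(H)|<6s$. Then Theorem~\ref{thm:dense}
applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cayley}}
Here the components are cosets, or pairs of cosets, and there are no
exceptional vertices.

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Let the graph have group $\Gamma$ and connection set $S=-S$, with
$|S|=d=2k\ge\varepsilon n$. Set $M=\lceil4/\varepsilon\rceil$.

\step{Step 1. Finding the components.}
For a character $\chi$ of $\Gamma$, let
$\lambda(\chi)=\sum_{g\in S}\chi(g)$. This number is real; write
$\sg(\chi)$ for its sign. Put
$\Lambda(\delta)=\{\chi:|\lambda(\chi)|\ge(1-\delta)d\}$. Since
$\sum_\chi\lambda(\chi)^2=nd$, we have $|\Lambda(1/2)|\le M$. Choose
\[
 1/n\ll\delta_M\ll\cdots\ll\delta_1\ll\delta_0=1/2,
\]
with $\delta_1,\ldots,\delta_M$ also small in terms of $\varepsilon$.
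For some $i<M$, the sets $\Lambda(\delta_i)$ and $\Lambda(\delta_{i+1})$
coincide. Call this set $\Lambda$. Every $\chi\in\Lambda$ satisfies
\begin{equation}\label{eq:char}
 \sum_{g\in S}|\chi(g)-\sg(\chi)|^2=2d-2|\lambda(\chi)|\le2\delta_{i+1}d.
\end{equation}
By the triangle inequality,
$\sg(\chi)\sg(\psi)\lambda(\chi\psi)\ge(1-4\delta_{i+1})d$ for
$\chi,\psi\in\Lambda$. Hence $\Lambda$ is a group, and $\sg$ is a
homomorphism on it. The common kernel $N$ of its members has index
$|\Lambda|\le M$.

Let $S_0$ be the set of $g\in S$ with $\chi(g)=\sg(\chi)$ for all
$\chi\in\Lambda$, and put $d_0=|S_0|$. If $\chi\in\Lambda$ and
$\chi(g)\ne\sg(\chi)$, then these are distinct roots of unity whose
ratio has order at most $2M$, so they differ by at least $1/M$.
Thus~\eqref{eq:char} gives $|S\setminus S_0|\le h$, where
$h=2M^3\delta_{i+1}n$. Also $S_0=-S_0=S\cap(g_0+N)$ for some $g_0$ with
$2g_0\in N$. In particular, $|N|\ge d_0\ge k$.

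Put $\lambda_0(\chi)=\sum_{g\in S_0}\chi(g)$. It equals $\sg(\chi)d_0$
on $\Lambda$, and has absolute value at most $(1-\delta_i/2)d_0$
elsewhere. Choose an odd $L\ge3$ with
$(1-\delta_i/2)^{L-2}\le\varepsilon/4$. If $v-u\in g_0+N$, then the
number of walks of length $L$ from $u$ to $v$ with steps in $S_0$ is
\[
 \frac1n\sum_\chi\lambda_0(\chi)^L\,\overline{\chi(v-u)}
 \ge\frac1n\Bigl(d_0^L-\frac\varepsilon4\,d_0^{L-2}\cdot nd_0\Bigr)
 \ge\frac{d_0^L}{2n}.
\]
The edges generated by $S_0$ thus form $(b,L)$-linked components with
$b=(\varepsilon/2)^L/2$. If $g_0\in N$, they are ordinary and their
vertex sets are the cosets of $N$. Otherwise they are bipartite and
their sides are the cosets. The pair $(b,L)$ does not depend on
$\delta_{i+1}$, so $h/n$ is as small as we wish in terms of $b,L$, and
$M$.

\step{Step 2. Choosing the quotients.}
Fix one representative $g$ from each pair
$\{g,-g\}\subseteq S\setminus S_0$. For a coset $C$ of $N$, call the
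edge set $\{\{x,x+g\}:x\in C\}$ a \emph{bundle} of $g$. The distinct
bundles partition the boundary, and there are at most $Mh$ of them. A
bundle has maximum degree at most two. It has $|N|$ edges, unless $g$ is
an involution in $N$, in which case it has $|N|/2$. We first decide how
many edges each color takes from each bundle. This number will be at
most $M+1$.

Suppose that the components are bipartite. A \emph{round} of $g$
consists of one edge from each bundle of $g$. It has equally many ends
in all cosets. For each $g$, share its rounds as evenly as possible
among the $k$ colors. Every color is then balanced. Each color receives
a round of every $g\notin N$, so its quotient is connected.

Suppose that the components are ordinary, and contract them. If
$|\Gamma/N|=1$, there is no boundary. If $|\Gamma/N|\ge3$, the
contracted graph has a Hamilton cycle, as does every connected abelian
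Cayley graph of order at least three~\cite{CQ}. Give each color one copy
of this cycle, using $|N|\ge k$. If $|\Gamma/N|=2$, there are
$|S\setminus S_0|\,|N|$ boundary edges. This is at least $2k$, because
$|N|\ge d_0+1=d$ when $|S\setminus S_0|=1$. Give each color two of them.

The remaining contracted edges form a multigraph with even degrees.
Split it into cycles. Give each cycle in turn to a color that has fewer
than $M$ edges in each bundle used by the cycle. At most
$|\Gamma/N|\,|N|/M<k$ colors are excluded. Again every color is balanced
and has a connected quotient.

\step{Step 3. Choosing the edges.}
We realize these numbers so that each color is a matching. Regard the
edges requested from a bundle as slots. Split the slots into $M+1$
groups of nearly equal size with no color repeated in a group, and split
the bundle into sets of the same sizes. Treat all groups of all bundles
in turn, allowing an edge in a slot if the color touches neither end.
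An edge excludes at most $2h$ slots, and a slot excludes at most
$4(M+1)Mh$ edges. Each group has at least $k/(3M+3)$ slots, so Hall's
Theorem applies. Each color has at most $(M+1)Mh$ edges, and
Proposition~\ref{prop:glue} completes the proof.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
\subsection{Three external results}
In~\cite{CFS}, the size of a bipartite component is measured by its
larger side. We use its order, which changes only the constants.

\begin{theorem}[{\cite[Theorem~2.3]{CFS}}]\label{thm:palette}
For all $b$ and $L$ there is $\eta_0>0$ such that the following holds
for large $m$. Let $K$ be a $(b,L)$-linked component of order $m$, let
$r\ge1$, and assign a palette $\mathcal P(v)\subseteq[r]$ to each vertex.
Suppose that the following conditions hold.
\begin{enumerate}
\item $|\mathcal P(v)|=d_K(v)\ge r-\eta_0m$ for every $v$.
\item Every color is absent from at most $\eta_0m$ palettes.
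\item Every color lies in an even number of palettes in the ordinary
case, and in equally many on the two sides in the bipartite case.
\end{enumerate}
Then $K$ has a proper edge-coloring in which the set of colors at each
vertex $v$ is $\mathcal P(v)$.
\end{theorem}

\begin{theorem}[Alon \cite{Alon}]\label{thm:alon}
Every graph of maximum degree $\Delta$ decomposes into at most
$(1/2+o(1))\Delta$ linear forests, as $\Delta\to\infty$.
\end{theorem}

A digraph of order $N$ is a \emph{robust $(\nu,\tau)$-outexpander} if,
for every vertex set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least
$|S|+\nu N$ vertices have at least $\nu N$ in-neighbors in $S$.

\begin{theorem}[K\"uhn, Osthus, and Treglown \cite{KOT}]\label{thm:kot}
Let $1/N\ll\nu\le\tau\ll\alpha<1$. Every robust $(\nu,\tau)$-outexpander
of order $N$ with all in-degrees and out-degrees at least $\alpha N$ has
a directed Hamilton cycle.
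\end{theorem}

We also use the Chernoff and Azuma--Hoeffding inequalities, including
the bounded-differences inequality for independent variables and for
random permutations; see~\cite{McD}.

\subsection{Deleting and sampling}
Fix $L$. A \emph{$(b,\eta)$-graph} is a $(b,L)$-linked component of
order $m$ whose degrees differ by at most $\eta m$. Subgraphs inherit
the type and the sides.

\begin{lemma}\label{lem:stable}
Let $K$ be a $(b,\eta)$-graph of order $m$, where $m\to\infty$ and the
other parameters are fixed.
\begin{enumerate}
\item We have $\delta(K)\ge bm$ and $\bigl||A|-|B|\bigr|\le\eta m/b$.
Any distinct $u\in A$ and $v\in B$ are joined by a path of length $L$.
\item Let $\theta\le b/(4L)$. Deleting at most $\theta m$ vertices and
the edges of a subgraph of maximum degree at most $\theta m$ leaves a
$(b/2,2\eta+4\theta)$-graph.
\item If each edge is kept independently with probability $p>0$, then
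with probability $1-o(1)$ the result is a $(bp^L/2,\eta+o(1))$-graph.
\item Partition $V(K)$ into blocks of size at most $\sqrt m$. Let $S$ be
a union of blocks, chosen independently with probability $\rho>0$, and
let $0\le\theta\le1/(4L)$. With probability $1-o(1/m)$, we have
$|S|=(\rho+o(1))m$, and $K[S\cup Y]$ is a
$(b/2,2\eta+2\theta+o(1))$-graph for every $Y$ with
$|Y|\le\theta\rho m$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $d_K(u)m^{L-2}$ walks of length $L$ from $u$ to a
given vertex, which proves the degree bound. Comparing the degree sums
on $A$ and $B$ gives the bound on the sides. Only $O(m^{L-2})$ walks
between two distinct vertices repeat a vertex. This proves~(1).

For~(2), at most $L\theta m^{L-1}$ walks between two given vertices use
a deleted edge, and at most as many use a deleted internal vertex. The
degrees fall by at most $2\theta m$.

For~(3), each walk survives with probability at least $p^L$. An edge
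meeting one of the two given ends lies on $O(m^{L-2})$ walks, and any
other edge lies on $O(m^{L-3})$. The squares of these effects sum to
$O(m^{2L-3})$, so the bounded-differences inequality applies. Chernoff's
inequality controls the degrees.

For~(4), the interior of a walk lies in $S$ with probability at least
$\rho^{L-1}$. A block of size $z$ affects at most $Lzm^{L-2}$ walks, and
the squares of the block sizes sum to at most $m^{3/2}$. Hence, with the
stated probability, all $u\in A$ and $v\in B$ are joined by at least
$(b-o(1))(\rho m)^{L-1}$ walks with interior in $S$. Likewise
$|S|=\rho m+o(m)$ and $d_K(v,S)=\rho d_K(v)+o(m)$ for all $v$. Adding $Y$
increases the order and each degree by at most $\theta\rho m$, and
$(1+\theta)^{L-1}<3/2$.
\end{proof}

\subsection{Completing one linear forest}
\begin{lemma}\label{lem:one}
Let $1/m\ll\theta\ll b,1/L$. Let $K$ be a $(b,\theta)$-graph of order
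$m$, and let $F$ be a linear forest on $V(K)$ that is balanced on $K$
and has at most $\theta m$ fictive edges. Then some set of edges of $K$
completes $F$ to a Hamilton cycle on $V(K)$.
\end{lemma}
\begin{proof}
Choose $\theta\ll\nu\ll\tau\ll b,1/L$. By Lemma~\ref{lem:stable}(1)
and~(2), any two vertices can be joined by a path of length $L$ or $L+1$
whose interior avoids a given set of $O(L\theta m)$ vertices. We may
thus extend $F$ to a single path $P$ with $O(L\theta m)$ vertices and
distinct ends $a\in A$ and $a'\in B$. Let $A'$ consist of $a$ and the
vertices of $A$ outside $P$. Let $B'$ consist of $a'$ and the vertices
of $B$ outside $P$. Balance gives $|A'|=|B'|\ge m/3$.

Let $K'$ be the bipartite graph on disjoint copies of $A'$ and $B'$ in
which adjacency is inherited from $K$. Its degrees are at least $bm/2$
and differ by $O(L\theta m)$. Any two vertices on opposite sides are
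joined by at least $bm^{L-1}/2$ walks of length $L$.

Let $S\subseteq A'$ satisfy $\tau m\le|S|\le|A'|-\tau m$, and let $T$ be
the set of vertices of $B'$ with at least $\nu m$ neighbors in $S$. We
claim that $|T|\ge|S|+\nu m$. Suppose not. At most $\nu m^2$ edges join
$S$ to $B'\setminus T$. Comparing the degree sums on $S$ and $T$ then
shows that at most $(3\nu+O(L\theta))m^2\le4\nu m^2$ edges leave
$S\cup T$. There are at least $b\tau^2m^{L+1}/4$ walks of length $L$
from $S$ to $B'\setminus T$. Each uses one of these edges, and each edge
lies on at most $Lm^{L-1}$ of the walks. This contradicts
$\nu\ll\tau$, and proves the claim.

Define a bijection $\psi:A'\to B'$ with $\psi(a)=a'$ as follows. In the
ordinary case, put $\psi(v)=v$ for $v\ne a$. In the bipartite case, use
a perfect matching of $K'-\{a,a'\}$. Hall's condition follows from the
claim for sets of intermediate size, and from the minimum degree for all
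other sets.

Form a digraph on $A'$ with an arc $u\to v$ whenever $u\ne v$ and
$u\psi(v)\in E(K)$. By the claim, it is a robust
$(\nu/2,3\tau)$-outexpander. Its in-degrees and out-degrees are at least
$b|A'|/3$, so it has a directed Hamilton cycle by
Theorem~\ref{thm:kot}. Replace $a$ by $P$, and, in the bipartite case,
replace every other vertex $v$ by the edge $\psi(v)v$. This gives the
required cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:forests}}\label{sec:forests}
We finish most colors outright and push all uncolored edges into a small
set $W$. Theorem~\ref{thm:palette} then turns the last colors into
$2$-factors. Their cycles are merged by switches prepared in advance.
Each switch exchanges two edges with a helper color and only reverses a
short segment of that helper, which therefore remains a Hamilton cycle.

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Choose constants
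\[
 1/m\ll\eta\ll\rho\ll p\ll\kappa\ll\sigma\ll\beta\ll b,1/L.
\]
Implicit constants may depend on $b,L,\beta$, but on none of the smaller
parameters. Write $V=V(K)$, and let $V_c$ be the set of vertices touched
by $F_c$. The graph $K$ is a $(b,2\eta)$-graph, and $bm\le2k\le2m$.

Put $N_1=\lfloor\sigma m\rfloor$ and $N_2=\lfloor\kappa m\rfloor$. Divide
the colors into $N_1$ \emph{final} colors, $N_1$ \emph{helper} colors,
$N_2$ \emph{cleaning} colors, and $N_3=k-2N_1-N_2$ \emph{bulk} colors.
Give each final color its own helper.

Initially color $c$ consists of $F_c$. As edges of $K$ are colored, each
color remains balanced. The \emph{deficit} of $v$ in a color is two minus
its degree in that color. By condition~(1), the number of uncolored
edges at $v$ always equals the sum of its deficits.

\step{Step 1. The random reserves.}
Include each vertex in $W$ independently with probability $\beta$. For
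each cleaning color $c$, include each vertex of $V\setminus W$ in $Y_c$
independently with probability $\kappa$. Define $p_0$ and $p_1$ by
\[
 2k(p+\beta p_1)=2\kappa N_2,\qquad
 2k\bigl(p+(1-\beta)p_1+\beta p_0\bigr)=N_1+2N_2.
\]
Then $0<p_1=O(\kappa^2)$ and $\sigma/(3\beta)\le p_0=O(\sigma)$.

Choose edge-disjoint graphs $R,R_0,R_1$, treating the edges of $K$
independently. Each edge goes to $R$ with probability $p$. An edge inside
$W$ goes to $R_0$ with probability $p_0$, and an edge with exactly one
end in $W$ goes to $R_1$ with probability $p_1$. By
Lemma~\ref{lem:stable} and Chernoff's inequality, we may fix an outcome
with the following properties.
\begin{enumerate}
\item[(a)] $|W|=(\beta+o(1))m$ and $|Y_c|\le2\kappa m$. In the bipartite
case, each of these sets meets the two sides in sets whose sizes differ
by $O(\eta m)$.
\item[(b)] The degree in $R\cup R_0\cup R_1$ is $2\kappa N_2+O(\eta m)$
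outside $W$, and $N_1+2N_2+O(\eta m)$ in $W$. Also
$\Delta(R)\le2pm$.
\item[(c)] $R$ is a $(bp^L/2,O(\eta))$-graph on $V$, and $R_0$ is a
$(b_0,O(\eta))$-graph on $W$, where $b_0=b(\sigma/(3\beta))^L/4$.
\item[(d)] Each vertex outside $W$ lies in $(\kappa+o(1))N_2$ of the sets
$Y_c$, and any two such vertices lie together in $(\kappa^2+o(1))N_2$ of
them.
\item[(e)] For $w\in W$, we have $d_{R_1}(w)=O(\kappa N_2)$ and
$d_{R_1}(w,Y_c)=O(\kappa^2N_2)$.
\end{enumerate}

For each final color $c$, choose $T_c\subseteq W\setminus V_c$. For each
cleaning color $c$, choose $X_c\subseteq(W\cup Y_c)\setminus V_c$. In the
ordinary case we require $|T_c|$ to be even. In the bipartite case we
require $T_c$ and $X_c$ each to meet the two sides equally. To achieve
this, start from the whole displayed set and remove $O(\eta m)$ vertices
of $W$, chosen uniformly from the appropriate side and independently for
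different colors. By condition~(3) and Chernoff's inequality, we may
assume that
\begin{enumerate}
\item[(f)] each $T_c$ omits $O(\eta m)$ vertices of $W$, each $X_c$ omits
$O(\eta m)$ vertices of $W\cup Y_c$, and each vertex is omitted in this
sense for $O(\eta m)$ colors.
\end{enumerate}

\step{Step 2. Preparing the switches and the cleaning colors.}
This step uses only edges outside $R\cup R_0\cup R_1$. At most
$7\sigma m$ edges at any vertex will be reserved or colored. Each vertex
set that we avoid has size at most $20L\beta m$, and each forest that we
complete has at most $5\beta m$ edges. Since $\beta\ll b,1/L$,
Lemmas~\ref{lem:stable} and~\ref{lem:one} apply throughout to the edges
still available.

Let $c$ be a final color with helper $c'$. Write
$T_c=\{a_j,a_j':0\le j\le q\}$, with $a_j\in A$ and $a_j'\in B$. Outside
$W\cup V_c\cup V_{c'}$, choose $q$ vertex-disjoint copies of $K_{2,3}$,
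with parts $\{x_j,x_j',z_j\}\subseteq A$ and $\{y_j,y_j'\}\subseteq B$
for $j\in[q]$. They can be found greedily, because the minimum degree is
linear and so some two vertices of $B$ have three common neighbors.
Give color $c$ to the edges $x_jy_j$ and $x_j'y_j'$. Give color $c'$ to
the path
\begin{equation}\label{eq:helper}
 x_j\,y_j'\,z_j\,y_j\,x_j'.
\end{equation}
Complete $c'$ to a Hamilton cycle by Lemma~\ref{lem:one}.

For $j\in[q]$, join $a_j$ to $y_j$ and $x_j$ to $a_j'$ by paths of length
$L$ in color $c$. Choose their interiors to be disjoint and to avoid
$W$, $V_c$, and the copies of $K_{2,3}$. This gives disjoint paths $P_j$
from $a_j$ to $a_j'$, with $x_jy_j\in P_j$. In the bipartite case each
$P_j$ meets the two sides equally.

Delete the vertices of $P_1,\ldots,P_q$. Apply Lemma~\ref{lem:one} to
the forest consisting of $F_c$, all edges $x_j'y_j'$, and a temporary
edge $a_0a_0'$. Removing the temporary edge gives a path $P_0$ from
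$a_0$ to $a_0'$. Now color $c$ consists of $P_0,\ldots,P_q$. Its deficit
is one on $T_c$ and zero elsewhere.

For each cleaning color $c$, choose $u_c\in X_c\cap W\cap A$ and
$u_c'\in X_c\cap W\cap B$, with all these vertices distinct. Apply
Lemma~\ref{lem:one} on $(V\setminus X_c)\cup\{u_c,u_c'\}$ to $F_c$ and a
temporary edge $u_cu_c'$. Remove the temporary edge. Color $c$ is now a
path from $u_c$ to $u_c'$ whose interior is $V\setminus X_c$.

By (d) and (f), the total deficit of a vertex in the final and cleaning
colors is $2\kappa N_2+O(\eta m)$ outside $W$, and $N_1+2N_2+O(\eta m)$
in $W$. By~(b), it equals the degree in $R\cup R_0\cup R_1$ up to
$O(\eta m)$. Hence the uncolored edges outside the reserves form a graph
$K^*$ with all degrees $2N_3+O(\eta m)$.

\step{Step 3. Completing the bulk colors.}
By Theorem~\ref{thm:alon}, $K^*$ decomposes into at most $N_3+O(\eta m)$
linear forests. Keep $N_3$ of them, adding empty forests if necessary,
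and assign them to the bulk colors by a uniformly random bijection. From
the forest assigned to $c$, delete every edge that meets $V_c$. Then
delete each remaining edge independently with probability $m^{-1/3}$.
Call the result $Q_c$, regarded as a spanning forest.

By condition~(3), a given edge is deleted for meeting $V_c$ with
probability $O(\eta)$. Transposing two colors changes the number of such
edges at a vertex by at most four. By concentration, we may therefore
assume that
\begin{equation}\label{eq:deficit}
 \sum_{c\text{ bulk}}\bigl(2-d_{Q_c}(v)\bigr)=O(\eta m)
 \qquad\text{for every }v\in V.
\end{equation}
We may also assume that every path of every $Q_c$ has at most $\sqrt m$
vertices.

Let $Z_c=\{v:d_{Q_c}(v)<2\}$, so that $V_c\subseteq Z_c$.
By~\eqref{eq:deficit}, only $O(\sqrt\eta\,m)$ colors have
$|Z_c|>\sqrt\eta\,m$. For each of them, discard $Q_c$ and complete $F_c$
with uncolored edges of $R$, using Lemma~\ref{lem:one}.

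Treat the other bulk colors in turn. For color $c$, select each path of
$Q_c$, including the trivial ones, independently with probability
$\rho$. Let $S_c$ be the set of vertices on the selected paths. Give
color $c$ to the edges of the unselected paths. Color $c$ is now a
balanced linear forest in which every vertex outside $S_c\cup Z_c$ has
degree two. Suppressing those vertices leaves a linear forest on
$S_c\cup Z_c$ with at most $\sqrt\eta\,m$ edges. We complete it with
uncolored edges of $R[S_c\cup Z_c]$.

To justify this, stop if a vertex has belonged to more than $2\rho m$
sets $S_c$; this has probability $o(1)$. Until then, \eqref{eq:deficit}
shows that at most $5\rho m$ edges of $R$ are colored at any vertex. The
uncolored part of $R$ is therefore a $(bp^L/4,O(\rho))$-graph, and it is
determined before $S_c$ is chosen. By Lemma~\ref{lem:stable}(4), with
probability $1-o(1/m)$ it induces a $(bp^L/8,O(\rho))$-graph on
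$S_c\cup Z_c$. Since $\eta\ll\rho\ll p$, Lemma~\ref{lem:one} applies.
Thus, with positive probability, all bulk colors become Hamilton cycles.

Only the final and cleaning colors now have deficits, and $R_0\cup R_1$
is still uncolored. By the count at the end of Step~2, each vertex $v$
meets $d_R(v)+O(\eta m)\le3pm$ other uncolored edges.

\step{Step 4. Covering the edges not inside $W$.}
Let $uv$ be an uncolored edge inside $V\setminus W$. By (d) and (f), at
least $\kappa^2N_2/2>6pm$ cleaning colors $c$ have $u,v\in X_c$. We can
therefore color all such edges greedily with these colors, so that the
new edges of each color form a matching.

Let $J$ consist of the uncolored edges between $V\setminus W$ and $W$.
For $v\notin W$, form a list of \emph{slots} in which each cleaning color
appears as often as its deficit at $v$. There are exactly $d_J(v)$ slots,
and $\kappa N_2\le d_J(v)\le3\kappa N_2$. For $w\in W$, property~(e)
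gives
\begin{equation}\label{eq:J}
 d_J(w)=O(\kappa N_2),\qquad d_J(w,Y_c)=O(\kappa^2N_2).
\end{equation}
Call $w\in W$ \emph{available} for $c$ if $w$ has deficit two in color
$c$.

Process the vertices $v\notin W$ one at a time. Form a bipartite graph
between $N_J(v)$ and the slots of $v$, joining $w$ to a slot if $w$ is
available for its color. Stop if this graph has minimum degree less than
$3d_J(v)/4$. Otherwise, repeated use of Hall's Theorem gives at least
$d_J(v)/4$ edge-disjoint perfect matchings. Choose one of them uniformly
at random and color the edges at $v$ accordingly. Given the past, an
edge $vw$ receives a specified color with probability at most
$8/(\kappa N_2)$.

We show that the process is unlikely to stop. Fix $v'\notin W$ and
consider two kinds of counts, up to the time when $v'$ is processed. For
a color $c$, count the vertices of $N_J(v')$ that are unavailable for
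$c$. For $w\in N_J(v')$, count the slots of $v'$ for whose color $w$ is
unavailable. By~(f), each count starts at $O(\eta m)$, and it grows by
at most two in each step. By~\eqref{eq:J}, the conditional expected
increments of the first count sum to at most
\[
 \frac8{\kappa N_2}\sum_{w\in N_J(v')}d_J(w,Y_c)=O(\kappa^2N_2).
\]
By~(d), two vertices share at most $2\kappa^2N_2$ colors among their
slots. The corresponding sum for the second count is therefore at most
\[
 d_J(w)\cdot2\cdot2\kappa^2N_2\cdot\frac8{\kappa N_2}=O(\kappa^2N_2).
\]
The Azuma--Hoeffding inequality and a union bound show that, with
probability $1-o(1)$, all counts stay $O(\kappa^2N_2)$. This is less than
$\kappa N_2/4$, so some run of the process colors all of $J$.

A cleaning color $c$ now consists of its path from Step~2 and disjoint
paths of length two or three with ends in $X_c\cap W$. Suppressing the
vertices outside $X_c\cap W$ leaves a balanced matching with at most
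$|Y_c|+1$ edges. Complete the cleaning colors one at a time with
uncolored edges of $R_0[X_c\cap W]$. At most $2N_2$ edges of $R_0$ are
used at any vertex, so the available graph is always a
$(b_0/2,O(\kappa))$-graph. Since $\kappa\ll\sigma$,
Lemma~\ref{lem:one} applies.

\step{Step 5. Applying the palette theorem and switching.}
The uncolored edges now form a graph $K_0$ on $W$. It contains the
uncolored part of $R_0$, so it is $(b_0/2,L)$-linked. For $w\in W$, let
$\mathcal P(w)$ be the set of final colors $c$ with $w\in T_c$. Counting
deficits gives $|\mathcal P(w)|=d_{K_0}(w)$. The remaining hypotheses of
Theorem~\ref{thm:palette} follow from~(f) and the choice of the $T_c$,
since $\eta\ll\sigma$. That theorem colors $K_0$ so that each final
color $c$ receives a perfect matching on $T_c$. Thus $c$ becomes a
$2$-factor.

Call the cycle containing $P_0$ the \emph{main cycle} of $c$. It
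contains all edges $x_j'y_j'$. Every other cycle contains some $P_j$
with $j\ge1$; choose one such $j$ for each cycle. For each chosen $j$ in
turn, recolor $x_jy_j$ and $x_j'y_j'$ with the helper color $c'$, and
recolor $x_jy_j'$ and $x_j'y_j$ with $c$.

In color $c$, this merges the cycle through $P_j$ with the main cycle.
In color $c'$, it replaces the path~\eqref{eq:helper} by
\[
 x_j\,y_j\,z_j\,y_j'\,x_j',
\]
which has the same ends and the same vertices. Hence $c'$ remains a
Hamilton cycle, and $c$ becomes one. No fictive edge has changed color,
so we have the required partition of $E(K)$.
\end{proof}

\section{Sharpness constructions}\label{sec:sharp}
For $r\ge2$, take two disjoint copies of the complete graph on $2r+1$
vertices. Delete one edge from each, and add two disjoint edges between
the copies that restore all degrees. The resulting graph $H_r$ is
connected and $2r$-regular, has order $4r+2$, and has a cut with two
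edges. It shows that two hypotheses of Theorem~\ref{thm:dense} are
needed.

\begin{proposition}
The following products are not Hamilton decomposable.
\begin{enumerate}
\item The product of a triangle with $H_s$, for every $s\ge3$.
\item $H_t\cart H$, for every $2s$-regular graph $H$ of order $n$ and
every $t>n-s$.
\end{enumerate}
\end{proposition}
\begin{proof}
In a Hamilton decomposable $2k$-regular graph, every cut has at least
$2k$ edges. The first product is $2(s+1)$-regular and has a cut with six
edges. The second is $2(s+t)$-regular and has a cut with $2n$ edges.
\end{proof}

\end{document}
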